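\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HT}{\mathcal{H}^T}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Stability through linearisation]{Stability of weighted extremal manifolds through linearisation}
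\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hallam's theorem that weighted extremal K\"ahler manifolds are relatively weighted K-polystable, for arbitrary K\"ahler classes and possibly singular test configurations. The convexity inequality that yields semistability is applied at a nearby metric, found by solving one linear equation, and there it yields strict positivity. Neither gluing on blowups nor coercivity of the Mabuchi functional is needed, and the weights may be any smooth positive functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One direction of the Yau--Tian--Donaldson conjecture asserts that a manifold carrying a canonical K\"ahler metric is stable. For extremal metrics the relevant condition is Sz\'ekelyhidi's relative K-stability \cite{Sze07}, and the theory was carried over to arbitrary K\"ahler classes in \cite{DR17,SD18,Der18}. Lahdili's weighted extremal metrics \cite{Lah19} place extremal metrics, K\"ahler--Ricci solitons and several other problems in one framework. They depend on a compact torus \(T\) acting on the manifold \(X\), an equivariant K\"ahler class \(\alpha_T\), and two positive functions \(v,w\) on the moment polytope. The associated Donaldson--Futaki invariant is due to Lahdili for smooth test configurations, and to Inoue \cite{Ino20} for singular ones.

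The purpose of this paper is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let \(v,w\) be smooth positive weights. Suppose that \((X,\alpha_T)\) admits a \((v,w)\)-extremal metric, and that \(T\) is a maximal torus in the hamiltonian isometry group of this metric. Then \((X,\alpha_T)\) is relatively weighted K-polystable.
\end{theorem}

\begin{corollary}\label{cor:main}
If moreover the metric is \((v,w)\)-cscK, then \((X,\alpha_T)\) is weighted K-polystable.
\end{corollary}

These statements are due to Hallam \cite[Theorem 1.1, Corollary 1.2]{Hal23b}, who assumes that \(v\) and \(w\) are analytic functions of a single linear form.

Semistability follows from convexity of the Mabuchi functional along weak geodesics, proved by Berman--Berndtsson \cite{BB17} and with weights by Lahdili \cite{Lah23}. There are two established ways of passing from there to polystability, and each brings in a second substantial theory. The first, introduced by Stoppa \cite{Sto09} and developed in \cite{SS11,DR17,Der18}, is the one taken by Hallam. It requires a gluing theorem on blowups \cite{Hal23a}, expansions of the invariants under blowing up, and a point of positive Chow weight. The second, due to Berman--Darvas--Lu \cite{BDL20}, requires the finite energy completion of the space of potentials, the regularity and uniqueness of weak minimisers, and the resulting coercivity theorem. It was adapted to K\"ahler classes by Sj\"ostr\"om Dyrefelt \cite{SD20}. With weights, it is used by Apostolov--Jubert--Lahdili \cite{AJL23} for smooth test configurations with reduced central fibre, and by Boucksom--Jonsson \cite{BJ25} for polarised manifolds. This second method also gives uniform stability, which we do not address.

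We show that the convexity inequality is already enough. A test configuration, twisted so as to be orthogonal to \(T\), defines a ray of potentials \(\varphi_s\) along which the Mabuchi functional has slope at most the relative Donaldson--Futaki invariant \(\DF^T_{v,w}\). Take the extremal metric \(\omega\) as reference, and normalise \(\varphi_0\leq0\). There are two cases.
\begin{enumerate}
\item Some \(\varphi_r\) is positive at some point. Then the geodesics from \(0\) to \(\varphi_s\), for \(s\geq r\), have uniformly positive initial velocity near that point. By solving the linearised equation, we perturb \(\omega\) so as to lower its weighted scalar curvature there by an amount of order \(\epsilon\). Convexity, applied from the perturbed metric, gives \(\DF^T_{v,w}\geq c\epsilon-C\epsilon^2>0\).
\item Every \(\varphi_s\) is non-positive. Then the twisted generator of the \(\CC^*\)-action vanishes along the central fibre. If this fibre is reduced, we divide the generator by the coordinate on the base, and the flow of the quotient trivialises the family. If it is not reduced, the slope inequality is strict.
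\end{enumerate}
The only nonlinear analysis we quote is Theorem \ref{thm:geodesics}, on which both earlier methods also rest. The slope inequality and the recognition of products are proved directly, and \cite{Hal23b} is used only for its definitions.

Several of the ideas have precedents. The closest is the uniqueness proof of Berman--Berndtsson \cite{BB17}, where the endpoints of a weak geodesic are moved using solutions of a Lichnerowicz equation. Geodesics joining a given metric to distant points of a ray were used by Chen \cite{Che09} to bound the Calabi functional from below; see also \cite{Der18}. Our slope computation is a one-sided version of those in \cite{PRS08,BHJ19,DR17,SD18,Lah19}, and our criterion for products is a variant of the characterisations by vanishing norm in \cite{His16,SD20}. What appears to be new is case (1), in which a bump in the scalar curvature does the work of Stoppa's blowup.

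\section{Background}

\subsection{Weighted extremal metrics}

Let \((X,\omega)\) be a compact connected K\"ahler manifold of dimension \(n\), on which a compact torus \(T\) acts effectively by hamiltonian isometries. Fix a moment map \(\mu:X\to\ft^*\), with \(d\mu^\xi=-\iota_\xi\omega\), and put \(P:=\mu(X)\), \(\alpha:=[\omega]\) and \(\alpha_T:=[\omega+\mu]\). Let \(v,w:P\to\RR_{>0}\) be smooth. We fix a basis \(\{\xi_a\}\) of \(\ft\), and write \(\mu^a\) for the components of \(\mu\) and \(v_a,v_{ab}\) for the partial derivatives of \(v\).

Our conventions are \(d^c:=\frac{i}{4\pi}(\bar\partial-\partial)\), \(\omega^{[k]}:=\omega^k/k!\), \(\Ric(\omega):=-dd^c\log\omega^n\), and
\[S(\omega):=\Lambda\Ric(\omega),\qquad \Delta:=\Lambda dd^c,\qquad (f_1,f_2):=\tfrac{1}{4\pi}g(\nabla f_1,\nabla f_2),\]
so that \(\int f_1\Delta f_2\,\omega^{[n]}=-\int(f_1,f_2)\,\omega^{[n]}\). For a real holomorphic vector field \(\zeta\) we set \(Z_\zeta:=-\frac{1}{4\pi}J\zeta\), so that \(Z_\zeta f=d^cf(\zeta)\). If \(\zeta\) has hamiltonian \(h\), then \(Z_\zeta f=(h,f)\) and \(\mathcal{L}_{Z_\zeta}\omega=dd^ch\).

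\begin{definition}[\cite{Lah19}]
The \emph{\(v\)-weighted scalar curvature} is
\begin{align}
S_v(\omega)&:=v(\mu)S(\omega)-2\Delta(v(\mu))+\sum_{a,b}v_{ab}(\mu)(\mu^a,\mu^b)\nonumber\\
&\phantom{:}=v(\mu)S(\omega)-\Delta(v(\mu))-\sum_av_a(\mu)\Delta\mu^a.\label{eq:Sv}
\end{align}
We call \(\omega\) \emph{\((v,w)\)-extremal} if \(S_v(\omega)/w(\mu)\) has holomorphic gradient, and \emph{\((v,w)\)-cscK} if this function is constant.
\end{definition}

Thus \(S_v\) is Lahdili's \(\mathrm{Scal}_v\) divided by \(4\pi\). Let \(\HT\) be the space of smooth \(T\)-invariant functions \(\varphi\) with \(\omega_\varphi:=\omega+dd^c\varphi>0\). We use the following basic facts from \cite{Lah19}. The moment map of \(\omega_\varphi\) given by \(\mu_\varphi^\xi:=\mu^\xi+Z_\xi\varphi\) has image \(P\). For \(q\in C^\infty(P)\) and \(\ell\) affine, the integrals
\begin{equation}\label{eq:invariants}
\int_Xq(\mu_\varphi)\,\omega_\varphi^{[n]}\qquad\text{and}\qquad\int_X\ell(\mu_\varphi)S_v(\omega_\varphi)\,\omega_\varphi^{[n]}
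\end{equation}
do not depend on \(\varphi\in\HT\). In particular, neither do the average \(\hat S\) and the \emph{weighted Futaki invariant} of \(\beta\in\ft\),
\[\hat S:=\frac{\int_XS_v(\omega)\,\omega^{[n]}}{\int_Xw(\mu)\,\omega^{[n]}},\qquad F_{v,w}(\beta):=\int_X\mu^\beta\big(\hat Sw(\mu)-S_v(\omega)\big)\,\omega^{[n]}.\]
Finally, by \cite[Lemma B.1]{Lah19}, for invariant \(f\) we have
\begin{equation}\label{eq:linearisation}
\frac{d}{d\epsilon}\Big|_{\epsilon=0}S_v(\omega_{\epsilon f})=-Lf+(S_v(\omega),f).
\end{equation}
Here the weighted Lichnerowicz operator \(L\) is a positive constant times \(\mathcal{D}^*v(\mu)\mathcal{D}\), where \(\mathcal{D}f\) is the \(J\)-anti-invariant part of the Hessian of \(f\). It is elliptic and self-adjoint, and its kernel consists of the functions with holomorphic gradient.

\subsection{Geodesics and convexity}

For \(q\in C^\infty(P)\), of any sign, the \emph{weighted Mabuchi functional} \(\M_q:\HT\to\RR\) of \cite{Lah19} is determined by \(\M_q(0)=0\) and
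\[\frac{d}{dt}\M_q(\varphi_t)=\int_X\dot\varphi_t\big(q(\mu_{\varphi_t})-S_v(\omega_{\varphi_t})\big)\,\omega_{\varphi_t}^{[n]}.\]
A family of functions \((\psi_t)_{t\in I}\) on \(X\) is a \emph{subgeodesic} if \(\Psi(x,z):=\psi_{\mathrm{Re}\,z}(x)\) is continuous and \(\omega+dd^c\Psi\geq0\) on \(X\times\{\mathrm{Re}\,z\in I\}\). In that case \(\psi_t(x)\) is convex in \(t\). It is a (weak) \emph{geodesic} if also \((\omega+dd^c\Psi)^{n+1}=0\).

\begin{theorem}[\cite{Che00,Blo12,BB17,Lah23}]\label{thm:geodesics}
Let \(s>0\).
\begin{enumerate}
\item A subgeodesic on \([0,s]\) which lies below a geodesic at \(t=0\) and \(t=s\) lies below it for all \(t\in[0,s]\).
\item Any \(\psi_0,\psi_s\in\HT\) are joined by a unique geodesic \((\psi_t)_{t\in[0,s]}\). It is \(T\)-invariant and of class \(C^1\) on \(X\times[0,s]\).
\item For this geodesic and every \(q\in C^\infty(P)\),
\begin{equation}\label{eq:convexity}
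\frac{\M_q(\psi_s)-\M_q(\psi_0)}{s}\geq\int_X\dot\psi_0\big(q(\mu_{\psi_0})-S_v(\omega_{\psi_0})\big)\,\omega_{\psi_0}^{[n]}.
\end{equation}
\end{enumerate}
\end{theorem}

Part (1) is the comparison principle and part (2) is Chen's theorem; see \cite{Che00,Blo12}. Part (3) is the sub-slope form of the convexity of \(\M_q\) \cite[Theorem 1 and proof of Corollary 1]{Lah23}. Lahdili normalises \(q\) so that \(\int_X(q(\mu)-S_v(\omega))\,\omega^{[n]}=0\). This makes no difference, since adding a constant to \(q\) adds to \(\M_q\) a multiple of the Monge--Amp\`ere energy, which is affine along the geodesic with slope \(\int_X\dot\psi_0\,\omega_{\psi_0}^{[n]}\).

We shall also need the bound
\begin{equation}\label{eq:speed}
|\dot\psi_0|\leq K:=s^{-1}\sup_X|\psi_s-\psi_0|.
\end{equation}
Indeed \(\dot\psi_0\leq K\) by convexity in \(t\), and \(\dot\psi_0\geq-K\) by comparison with \(\psi_0-Kt\).

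\subsection{K\"ahler test configurations}

\begin{definition}[\cite{DR17,SD18,Hal23b}]
A \emph{test configuration} \((\X,\A_T)\) for \((X,\alpha_T)\) consists of
\begin{enumerate}
\item a normal compact complex space \(\X\) with a K\"ahler class \(\A\), and an action of \(T^\CC\times\CC^*\) preserving \(\A\);
\item a flat surjection \(\tau:\X\to\PP^1\) which is \(T^\CC\)-invariant and \(\CC^*\)-equivariant;
\item an equivariant identification of \((\X,\A)\) over \(\PP^1\setminus\{0\}\) with \(X\times(\PP^1\setminus\{0\})\), equipped with the pullback of \(\alpha\).
\end{enumerate}
It is a \emph{product} if its restriction over \(\CC\) is equivariantly isomorphic to \(X\times\CC\) with the pullback of \(\alpha\), where \(\CC^*\) acts by \(s\cdot(x,z)=(\beta(s)x,sz)\) for a one-parameter subgroup \(\beta:\CC^*\to T^\CC\).
\end{definition}

The compactification at infinity is determined by the \(\CC^*\)-action, so nothing is lost by restricting to \(\CC\) in the last sentence. We identify \(X\) with the fibre \(\X_1\), and for \(t\in\RR\) we write \(X^t\) for the fibre over \(e^{-t/2}\). The \emph{generator} of a \(\CC^*\)-action will mean the vector field whose time \(\theta\) flow is the action of \(e^{-2\pi i\theta}\). Let \(\lambda\) be the generator of the \(\CC^*\)-action on \(\X\). The time \(t\) flow of \(Z_\lambda\) then multiplies \(\tau\) by \(e^{-t/2}\).

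Choose a \(T\times S^1\)-invariant K\"ahler form \(\Omega\in\A\), and write
\[\Omega|_X=\omega_{\varphi_0},\qquad\varphi_0\in\HT,\qquad\varphi_0\leq0.\]
Let \(\Y\to\X\) be an equivariant resolution which is an isomorphism over the regular locus. The pullback of \(\Omega\) is a smooth semipositive form on \(\Y\), still denoted \(\Omega\). For \(\zeta\in\ft\oplus\RR\lambda\), the closed form \(\iota_\zeta\Omega\) is exact on \(\X_\infty\). The restriction map \(H^1(\Y;\RR)\to H^1(\Y\setminus\Y_0;\RR)\cong H^1(\X_\infty;\RR)\) is injective, as \(\Y_0\) has real codimension two. So \(\Omega\) has a smooth invariant moment map \(m=(m_T,m^\lambda)\) on \(\Y\). We normalise it by \(m_T|_X=\mu_{\varphi_0}\) and \(m^\lambda|_{\X_\infty}=0\).

\begin{lemma}\label{lem:ray}
Let \(\zeta\in\lambda+\ft\), let \(h\) differ from \(m^\zeta\) by a constant, and let \(\gamma_t\) be the flow of \(Z_\zeta\). Define functions on \(X\) by
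\[\varphi_t:=\varphi_0+\int_0^th\circ\gamma_r\,dr.\]
Then \(\gamma_t\) identifies \((X,\omega_{\varphi_t},\mu_{\varphi_t})\) with \((X^t,\Omega,m_T)\), and \((\varphi_t)\) is a subgeodesic in \(\HT\).
\end{lemma}

\begin{proof}
The first claim holds at \(t=0\), and persists because \(\mathcal{L}_{Z_\zeta}\Omega=dd^ch\) and \(Z_\zeta m^\xi=Z_\xi h\) for \(\xi\in\ft\). For the second, consider the holomorphic map \(\Gamma:X\times\CC\to\Y\) given by \(\Gamma(x,t+iy):=\exp(tZ_\zeta+yJZ_\zeta)x\), and put \(\Phi(x,t+iy):=\varphi_t(x)\). The real \((1,1)\)-forms \(\Gamma^*\Omega\) and \(\omega+dd^c\Phi\) agree on each slice \(X\times\{z\}\), and both have contraction \(-\frac{1}{4\pi}d(\Gamma^*h)\) with \(\partial_y\). Hence \(\omega+dd^c\Phi=\Gamma^*\Omega\geq0\).
\end{proof}

In particular \(m_T(X^t)=P\) for all \(t\), and so \(m_T(\Y)=P\) by invariance and continuity. On \(\Y\) we abbreviate \(v(m_T),v_a(m_T),w(m_T)\) to \(v,v_a,w\). For \(f\in C^\infty(\Y)\), the Poincar\'e--Lelong formula gives
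\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\int_{X^t}f\,\Omega^{[n]}=\int_{\Y_0}f\,\Omega^{[n]}=\int_{\X_0}f\,\Omega^{[n]}.
\end{equation}
Components are counted with multiplicity, and the second equality holds because \(\Omega^n\) vanishes on the exceptional ones.

\subsection{Relative weighted K-stability}

Fix a \(T\times S^1\)-invariant volume form \(dV\) on \(\Y\). Together with the Fubini--Study form \(\omega_{\mathrm{FS}}\) it defines a smooth hermitian metric on \(-K_{\Y/\PP^1}\), which away from \(\Y_0\) is the fibrewise volume form \(\nu:=dV/\tau^*\omega_{\mathrm{FS}}\). Its equivariant curvature \(\Theta+\sigma\) is smooth on \(\Y\) and represents the equivariant class \(c_1(\Y/\PP^1)\). For \(\zeta\in\ft\oplus\RR\lambda\) we have \(d\sigma^\zeta=-\iota_\zeta\Theta\), and away from \(\Y_0\),
\begin{equation}\label{eq:curvature}
\Theta=-dd^c\log\nu,\qquad\mathcal{L}_{Z_\zeta}\nu=-\sigma^\zeta\nu.
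\end{equation}
Note that \(\sigma^\lambda=0\) on \(\X_\infty\), since \(\CC^*\) fixes this fibre pointwise.

\begin{definition}[\cite{Lah19,Ino20}]
The \emph{weighted Donaldson--Futaki invariant} is \(\DF_{v,w}(\X,\A_T):=\int_\Y A\), where
\[A:=\Big(\hat Sw-\sum_av_a\sigma^a\Big)\Omega^{[n+1]}-v\,\Theta\wedge\Omega^{[n]}.\]
\end{definition}

\begin{remark}
In \cite{Hal23b} the weights have the form \(v=f^{(n)}(\langle\xi,\cdot\rangle)\) and \(w=g^{(n+1)}(\langle\xi,\cdot\rangle)\) for power series \(f,g\), and the invariant is written as the equivariant intersection number
\[\big[\hat S\,(g(\A_T))-(c_1(\Y/\PP^1)_Tf(\A_T))\big](\xi)=\int_\Y\hat S\,g(\Omega+m^\xi)-(\Theta+\sigma^\xi)f(\Omega+m^\xi).\]
Since \(f(\Omega+m^\xi)=\sum_kf^{(k)}(m^\xi)\Omega^{[k]}\), and likewise for \(g\), the top degree part of this integrand is \(A\). So the two definitions agree. Our arguments apply to any choice of \(\Omega\), \(\Y\) and \(dV\).
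\end{remark}

For \(\zeta\in\ft\oplus\RR\lambda\), let \(h_\zeta\) be \(m^\zeta\) minus its average over \(\X_0\) with respect to \(w\,\Omega^{[n]}\), and set
\[\langle\zeta,\zeta'\rangle:=\int_{\X_0}h_\zeta h_{\zeta'}\,w\,\Omega^{[n]}.\]
By \eqref{eq:invariants} and \eqref{eq:limit}, the restriction of this form to \(\ft\) can be computed on \(X\), so is positive definite. Hence there is a unique \(\beta\in\ft\) with \(\lambda-\beta\) orthogonal to \(\ft\). The \emph{relative} invariant is
\[\DF^T_{v,w}(\X,\A_T):=\DF_{v,w}(\X,\A_T)-F_{v,w}(\beta).\]

\begin{definition}[\cite{Hal23b}]
We say that \((X,\alpha_T)\) is
\begin{enumerate}
\item \emph{relatively weighted K-polystable} if \(\DF^T_{v,w}(\X,\A_T)\geq0\) for every test configuration, with equality only for products;
\item \emph{weighted K-polystable} if \(\DF_{v,w}(\X,\A_T)+F_{v,w}(\xi)\geq0\) for every test configuration and every \(\xi\in\ft\), with equality only for products.
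\end{enumerate}
\end{definition}

\section{The slope inequality}

In this section we fix a test configuration and bound the growth of the Mabuchi functional along an associated ray. The metric \(\omega\) need not be extremal.

\subsection{Truncating the Donaldson--Futaki invariant}

The function
\[\rho:=\frac{\Omega^{[n]}\wedge\tau^*\omega_{\mathrm{FS}}}{dV}\]
is smooth on \(\Y\), and \(\Omega^{[n]}=\rho\,\nu\) on each \(X^t\). Multiplying \(dV\) by a constant, which does not affect \(\Theta\) or \(\sigma\), we assume \(\rho\leq1\). Define
\[H(t):=\int_{X^t}(\log\rho)\,v\,\Omega^{[n]}\leq0,\qquad\Y_{\leq t}:=\{|\tau|\geq e^{-t/2}\}\subset\Y.\]

\begin{lemma}\label{lem:truncation}
For every \(t\in\RR\),
\[\int_{X^t}m^\lambda\big(\hat Sw-S_v(\Omega|_{X^t})\big)\,\Omega^{[n]}=\int_{\Y_{\leq t}}A+H'(t).\]
\end{lemma}

\begin{proof}
The closed form \(\eta:=-d^c\log|\tau|^2\) satisfies \(\eta(\lambda)=1\) and \(\eta(\xi_a)=0\). For \(q\in C^\infty(\ft^*)\), the moment map equations give
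\begin{align*}
d\big(\eta\wedge m^\lambda q(m_T)\Omega^{[n]}\big)&=\eta\wedge\Big(q(m_T)\iota_\lambda+m^\lambda\sum_aq_a(m_T)\iota_{\xi_a}\Big)\Omega^{[n+1]}\\
&=q(m_T)\Omega^{[n+1]}.
\end{align*}
We apply Stokes' theorem. There is no contribution from \(\X_\infty\), where \(m^\lambda\) vanishes, so
\begin{equation}\label{eq:stokes}
\int_{\Y_{\leq t}}q(m_T)\,\Omega^{[n+1]}=\int_{X^t}m^\lambda q(m_T)\,\Omega^{[n]}.
\end{equation}
Positivity of \(\Omega\) was not used, so \eqref{eq:stokes} also holds for \(\Omega+\epsilon\Theta\) and \(m+\epsilon\sigma\). Take for \(q\) a smooth extension of \(v\) and differentiate at \(\epsilon=0\). Subtracting the result from \eqref{eq:stokes} for \(q=\hat Sw\), we find
\begin{equation}\label{eq:truncated}
\int_{\Y_{\leq t}}A=\hat S\int_{X^t}m^\lambda w\,\Omega^{[n]}-N(t),
\end{equation}
where
\[N(t):=\int_{X^t}\Big(\sigma^\lambda v+m^\lambda\Big(v\Lambda\Theta+\sum_av_a\sigma^a\Big)\Big)\Omega^{[n]}.\]
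Here and below, \(\Lambda\), \(\Delta\), \(S\), \(S_v\) and \((\cdot,\cdot)\) refer to the metric \(\Omega|_{X^t}\).

Next we differentiate \(H\). From \(\Omega^{[n]}=\rho\,\nu\) and \eqref{eq:curvature} we get
\[\Delta\log\rho=\Lambda\Theta-S,\qquad Z_\zeta\log\rho=\Delta m^\zeta+\sigma^\zeta\quad(\zeta\in\ft\oplus\RR\lambda).\]
The operator \(\Delta_vf:=v\Delta f+(v,f)=v\Delta f+\sum_av_aZ_{\xi_a}f\) is self-adjoint on \(X^t\), and the derivative of the fibrewise measure \(v\,\Omega^{[n]}\) along \(Z_\lambda\) is \((\Delta_vm^\lambda)\Omega^{[n]}\). Therefore
\begin{align*}
H'(t)&=\int_{X^t}\big((\Delta m^\lambda+\sigma^\lambda)v+(\log\rho)\Delta_vm^\lambda\big)\,\Omega^{[n]}\\
&=\int_{X^t}\big(\sigma^\lambda v+m^\lambda(\Delta v+\Delta_v\log\rho)\big)\,\Omega^{[n]}.
\end{align*}
By \eqref{eq:Sv},
\begin{align*}
\Delta v+\Delta_v\log\rho&=\Delta v+v(\Lambda\Theta-S)+\sum_av_a(\Delta m^a+\sigma^a)\\
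&=v\Lambda\Theta+\sum_av_a\sigma^a-S_v.
\end{align*}
So \(H'(t)=N(t)-\int_{X^t}m^\lambda S_v\,\Omega^{[n]}\), and adding this to \eqref{eq:truncated} proves the lemma.
\end{proof}

\begin{remark}
For the product defined by \(\beta\), we have \(H'(t)\to0\) and \(m^\lambda-m^\beta\) is constant on \(\X_0\). The lemma then gives \(\DF_{v,w}=F_{v,w}(\beta)\), so our normalisation of \(F_{v,w}\) is that of \cite{Hal23b}.
\end{remark}

\subsection{The orthogonal ray}

From now on \(\beta\) is the orthogonal projection of \(\lambda\) to \(\ft\), which may be irrational, and
\[\zeta:=\lambda-\beta,\qquad h:=h_\zeta.\]
By construction,
\begin{equation}\label{eq:orthogonal}
\int_{\X_0}h\,\ell(m_T)\,w\,\Omega^{[n]}=0\qquad\text{for every affine function }\ell.
\end{equation}
We call the subgeodesic \((\varphi_t)_{t\geq0}\) that Lemma \ref{lem:ray} associates to \(\zeta\) and \(h\) the \emph{orthogonal ray}.

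\begin{proposition}\label{prop:slope}
For every affine function \(\ell\), the orthogonal ray satisfies
\[\limsup_{s\to\infty}\frac{\M_{w\ell}(\varphi_s)}{s}\leq\DF^T_{v,w}(\X,\A_T).\]
The inequality is strict if \(\X_0\) has a multiple component.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ray},
\[\frac{d}{dt}\M_{w\ell}(\varphi_t)=\int_{X^t}h\,(\hat Sw-S_v)\,\Omega^{[n]}+\int_{X^t}h\,(\ell(m_T)-\hat S)\,w\,\Omega^{[n]}.\]
The second integral tends to zero, by \eqref{eq:limit} and \eqref{eq:orthogonal}. Since \(h\) is \(m^\lambda-m^\beta\) plus a constant, Lemma \ref{lem:truncation} and \eqref{eq:invariants} show that the first equals \(\int_{\Y_{\leq t}}A+H'(t)-F_{v,w}(\beta)\). Integrating in \(t\),
\[\M_{w\ell}(\varphi_s)=s\,\DF^T_{v,w}(\X,\A_T)+H(s)+o(s).\]
As \(H\leq0\), the inequality follows.

Suppose a component of \(\X_0\) has multiplicity \(k\geq2\). By normality, \(\X\) is smooth at a general point of this component. Around such a point take a small polydisc with coordinates \(z_0,\dots,z_n\), on which \(\tau=z_0^k\) and \(\Omega\) is uniformly equivalent to the euclidean metric. There \(\rho\leq C|z_0|^{2k-2}\leq C|\tau|\). For large \(s\), the fibre \(X^s\) contains the slice \(\{z_0=e^{-s/(2k)}\}\) of the polydisc. The mass of this slice under \(v\,\Omega^{[n]}\) is at least some \(\delta>0\) independent of \(s\). Since \(\log\rho\leq0\) on the rest of \(X^s\), we get \(H(s)\leq\delta(\log C-s/2)\) for large \(s\), and the inequality is strict.
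\end{proof}

\section{Polystability of weighted extremal manifolds}

For the rest of the paper, \(\omega\) is \((v,w)\)-extremal and \(T\) is maximal. If an invariant real function has holomorphic gradient, it is the hamiltonian of a Killing field commuting with \(T\). By maximality this field lies in \(\ft\). Thus
\begin{equation}\label{eq:kernel}
(\ker L)^T=\{\ell(\mu):\ell\text{ affine}\}.
\end{equation}
In particular \(S_v(\omega)=(w\ell_\ext)(\mu)\) for an affine function \(\ell_\ext\).

We first deduce the corollary from the theorem.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For a weighted cscK metric \(F_{v,w}\) vanishes identically. So \(\DF_{v,w}+F_{v,w}(\xi)=\DF^T_{v,w}\) for all \(\xi\in\ft\), and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Recognising product test configurations}

\begin{proposition}\label{prop:product}
Suppose that \(\X_0\) has no multiple component, and that the orthogonal ray satisfies \(\varphi_t\leq0\) for all \(t\geq0\). Then \((\X,\A_T)\) is a product.
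\end{proposition}

\begin{proof}
Write \(\X_\CC:=\tau^{-1}(\CC)\), and let \(U\subset\X_\CC\) be the set of smooth points at which \(d\tau\neq0\). Since \(\X\) is normal and \(\X_0\) has no multiple component, the complement of \(U\) is an analytic set of codimension at least two.

For each \(x\in X\), the function \(t\mapsto\varphi_t(x)\) is convex and bounded above on \([0,\infty)\), hence non-increasing. So \(h\leq0\) on \(X^t\) for all \(t\geq0\). By \(S^1\)-invariance and continuity, \(h\leq0\) on the central fibre. Now \eqref{eq:orthogonal} with \(\ell=1\) forces \(h=0\) on the K\"ahler manifold \(\X_0\cap U\). The field \(\zeta\) is tangent to this manifold and has hamiltonian \(h\), so it vanishes there.

Let \(V\) be the constant multiple of \(\zeta^{1,0}\) with \(V\tau=\tau\). Then \(W:=V/\tau\) is holomorphic on \(U\). By normality it extends to a holomorphic vector field on \(\X_\CC\), that is, a derivation of the structure sheaf. It is \(T^\CC\)-invariant and satisfies \(W\tau=1\). Holomorphic vector fields on complex spaces have local flows \cite{Kau65}. The flow of \(W\) covers the translations of \(\CC\), so it is complete because \(\tau\) is proper. We obtain a \(T^\CC\)-equivariant biholomorphism over \(\CC\),
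\[X\times\CC\to\X_\CC,\qquad(x,z)\mapsto\exp((z-1)W)x.\]

In this trivialisation \(V=z\partial_z\), so \(\zeta\) generates the standard action on \(\CC\), while \(\beta\) acts only on \(X\). The time one flows of \(\lambda\) and \(\zeta\) are the identity, hence so is that of \(\beta=\lambda-\zeta\). Thus \(\beta\) generates a one-parameter subgroup of \(T^\CC\), and the \(\CC^*\)-action is \(s\cdot(x,z)=(\beta(s)x,sz)\).

It remains to identify the class. We have \(\gamma_t(x,z)=(x,e^{-t/2}z)\), and \(h=0\) on \(X\times\{0\}\). We may therefore let \(t\to\infty\) in \(\gamma_t^*\Omega-\Omega=dd^c\int_0^th\circ\gamma_r\,dr\). This shows that \(\Omega\) is \(dd^c\)-cohomologous to the pullback of \(\Omega|_{X\times\{0\}}\), whose class is \([\Omega|_{X\times\{1\}}]=\alpha\).
\end{proof}

The complementary case is covered by the next proposition, whose proof occupies the final subsection.

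\begin{proposition}\label{prop:positive}
If the orthogonal ray satisfies \(\max_X\varphi_r>0\) for some \(r>0\), then \(\DF^T_{v,w}(\X,\A_T)>0\).
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \((\X,\A_T)\) be a test configuration with orthogonal ray \((\varphi_t)\). Applying \eqref{eq:convexity} to the geodesic from \(0\) to \(\varphi_s\) gives \(\M_{w\ell_\ext}(\varphi_s)\geq0\). By Proposition \ref{prop:slope}, \(\DF^T_{v,w}(\X,\A_T)\geq0\). Suppose equality holds. Then \(\X_0\) has no multiple component by the same proposition, and \(\varphi_t\leq0\) for all \(t\geq0\) by Proposition \ref{prop:positive}. By Proposition \ref{prop:product}, the test configuration is a product.
\end{proof}

\subsection{Perturbing the extremal metric}

To first order, and modulo affine functions, we can lower the weighted scalar curvature by any prescribed invariant function.

\begin{lemma}\label{lem:bump}
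For every \(b\in C^\infty(X)^T\) there are \(f\in C^\infty(X)^T\) and an affine function \(\ell\) such that, with \(q_\epsilon:=w\cdot(\ell_\ext+\epsilon\ell)\),
\begin{equation}\label{eq:bump}
\big(q_\epsilon(\mu_{\epsilon f})-S_v(\omega_{\epsilon f})\big)\,\omega_{\epsilon f}^{[n]}=\big(\epsilon b+O(\epsilon^2)\big)\,\omega^{[n]}
\end{equation}
uniformly on \(X\) as \(\epsilon\to0\).
\end{lemma}

\begin{proof}
Since \(w>0\), we can choose \(\ell\) so that \(b-(w\ell)(\mu)\) is \(L^2\)-orthogonal to all affine functions of \(\mu\). By \eqref{eq:kernel} and the Fredholm alternative on invariant functions, \(b-(w\ell)(\mu)=Lf\) for some \(f\in C^\infty(X)^T\). The function \(q_\epsilon(\mu_{\epsilon f})-S_v(\omega_{\epsilon f})\) vanishes at \(\epsilon=0\). By \eqref{eq:linearisation}, its derivative there is
\[(w\ell)(\mu)+(q_0(\mu),f)+Lf-(S_v(\omega),f)=b.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
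For \(s\geq r\), let \((\psi^s_t)_{t\in[0,s]}\) be the geodesic from \(0\) to \(\varphi_s\), and let \(u_s:=\dot\psi^s_0\) be its initial velocity.

\emph{Step 1: the velocities are uniformly positive near a point.} Let \(a:=\max_X\varphi_r>0\) be attained at \(x\). The subgeodesic \(\varphi_r-a+at/r\) lies below \(\psi^r_t\) at \(t=0\) and \(t=r\), hence on all of \([0,r]\). The two agree at the point \(x\) when \(t=0\), so \(u_r(x)\geq a/r>0\). As \(u_r\) is continuous and invariant, there is a function \(b\in C^\infty(X)^T\) with
\[b\geq0,\qquad c:=\int_Xu_r\,b\,\omega^{[n]}>0.\]
Let \(s\geq r\). Since \(\varphi_0\leq0\), comparison on \([0,s]\) gives \(\varphi_t\leq\psi^s_t\), and in particular \(\psi^r_r=\varphi_r\leq\psi^s_r\). Comparison on \([0,r]\) then gives \(\psi^r_t\leq\psi^s_t\), so \(u_r\leq u_s\). Hence
\begin{equation}\label{eq:pairing}
\int_Xu_s\,b\,\omega^{[n]}\geq c\qquad\text{for all }s\geq r.
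\end{equation}

\emph{Step 2: moving the starting point.} Take \(f\) and \(\ell\) from Lemma \ref{lem:bump}. After multiplying \(b\), \(c\), \(f\) and \(\ell\) by a small positive constant, we may assume \(f\in\HT\). For \(\epsilon\in[0,1]\), let \((\psi^{s,\epsilon}_t)_{t\in[0,s]}\) be the geodesic from \(\epsilon f\) to \(\varphi_s\), with initial velocity \(u_{s,\epsilon}\). Since \(|\varphi_s-\varphi_0|\leq s\sup_\Y|h|\), the bound \eqref{eq:speed} gives \(|u_{s,\epsilon}|\leq K\), with \(K\) independent of \(s\geq r\) and \(\epsilon\). The path \((1-\epsilon)\psi^{s,0}_t+\epsilon\psi^{s,1}_t\) is a subgeodesic with the same endpoints as \(\psi^{s,\epsilon}_t\), so lies below it. Differentiating at \(t=0\),
\begin{equation}\label{eq:concavity}
u_{s,\epsilon}\geq(1-\epsilon)u_{s,0}+\epsilon u_{s,1}\geq u_s-2K\epsilon.
\end{equation}

\emph{Step 3: convexity.} Apply \eqref{eq:convexity} to \(\psi^{s,\epsilon}\) with \(q=q_\epsilon\). Using \eqref{eq:bump}, then \eqref{eq:concavity} together with \(b\geq0\), and finally \eqref{eq:pairing}, we obtain
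\[\frac{\M_{q_\epsilon}(\varphi_s)-\M_{q_\epsilon}(\epsilon f)}{s}\geq\int_Xu_{s,\epsilon}\big(\epsilon b+O(\epsilon^2)\big)\,\omega^{[n]}\geq c\epsilon-C\epsilon^2,\]
where \(C\) is independent of \(s\) and \(\epsilon\). Fix \(\epsilon\) and let \(s\to\infty\). As \(q_\epsilon\) is \(w\) times an affine function, Proposition \ref{prop:slope} yields
\[\DF^T_{v,w}(\X,\A_T)\geq c\epsilon-C\epsilon^2.\]
The right-hand side is positive for small \(\epsilon>0\).
\end{proof}

\end{document}
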